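\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\grt}{\gamma_{\mathrm{gr}}^{t}}
\newcommand{\grz}{\gamma_{\mathrm{gr}}^{Z}}

\title{Total Uniform Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is total $k$-uniform if its total domination number and its Grundy total domination number both equal $k$. Bre\v{s}ar, Henning and Rall \cite{BHR} determined these graphs for $k\le 3$ and asked for a characterization for $k\ge 4$. In this paper, we solve their problem for every $k$. Up to twins, the connected total $k$-uniform graphs are the complete graphs, the point--hyperplane non-incidence graphs of finite projective spaces, and the symplectic graphs. This answers the questions of Bahad{\i}r et al.\ \cite{BGD} and disproves a conjecture of Gologranc et al.\ \cite{GJKM}. We also determine the graphs whose zero forcing number and domination number add up to their order. Both characterizations lead to linear time recognition.
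\end{abstract}

\section{Introduction}

A graph $G$ without isolated vertices is \emph{total $k$-uniform} if each of its total dominating sequences has length $k$, and \emph{total uniform} if this holds for some $k$. Here a \emph{total dominating sequence} is built by repeatedly choosing a vertex having a neighbor that is adjacent to no earlier choice, until every vertex has a chosen neighbor. These sequences were introduced in 2016 by Bre\v{s}ar, Henning and Rall \cite{BHR}. Their minimum length is the total domination number $\gamma_t(G)$, and their maximum length is the Grundy total domination number $\grt(G)$. Both numbers are NP-hard to compute (see \cite{BHR,BGD}). Total uniform graphs are the graphs on which every greedy run is optimal, so they play the role for total domination that well-covered graphs play for independent sets.

Other kinds of dominating sequences have been examined from the same viewpoint. For closed neighborhoods, Bre\v{s}ar et al.\ \cite{BGMRR} described the graphs in which all sequences have the same length $k\le3$. Erey \cite{Erey} completed the description by showing that no connected graph has this property for larger $k$, and introduced the open $k$-uniform graphs, a subclass of the total $k$-uniform graphs. A third kind, the Z-sequences of Bre\v{s}ar et al.\ \cite{BBG}, corresponds to the zero forcing number $Z(G)$. Using them, Bre\v{s}ar, Cornet, Dravec and Henning \cite{BCDH} proved that $Z(G)+\gamma_t(G)\le |V(G)|$ when no component of $G$ is complete. They noted that total uniform graphs attain this bound, and expected their characterization to be difficult.

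It was shown in \cite{BHR} that the total $2$-uniform graphs are the complete multipartite graphs and that no graph is total $3$-uniform; the case $k\ge4$ was posed there as an open problem. Gologranc et al.\ \cite{GJKM} settled the bipartite case for $k=4$, and showed that the regular bipartite twin-free examples for $k=6$ correspond to finite projective planes. They conjectured that every connected twin-free example with $k=4$ or $k=6$ is bipartite. Bahad{\i}r et al.\ \cite{BGD} proved that $k$ must be even and that connected twin-free examples are regular, and they settled the chordal case. They also refuted the conjecture for $k=4$ by means of the line graph $L(K_6)$ and found a connected example with $k=8$. They left four questions: to find all total $4$-uniform graphs, to decide whether connected examples exist for even $k\ge10$, to determine the complexity of recognition, and to characterize open $k$-uniform graphs.

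In this paper, we characterize the total $k$-uniform graphs for all $k$ and answer these four questions. For even $k\ge 4$, a connected twin-free total $k$-uniform graph is either the point--hyperplane non-incidence graph of a projective space of rank $k/2$ or a symplectic graph $\Sp(k,q)$. In particular, the conjecture of \cite{GJKM} for $k=6$ is false. We allow loops throughout the proof, which lets us also characterize the graphs with $Z(G)+\gamma(G)=|V(G)|$, where $\gamma(G)$ is the domination number.

The proof shows that uniformity defines a matroid on the vertex set, and that the symmetry of adjacency makes this matroid modular. The passage from modularity to projective spaces is due to Birkhoff \cite{Birkhoff}; we derive the form that we need directly. Matroids have also been attached to graphs through a different operator, the skew zero forcing closure (see \cite{HPT}). Blow-ups of looped graphs defined by polarities were used by Grout \cite{Grout} to describe the graphs of bounded minimum rank over a finite field.

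Section 2 fixes the notation and collects the results that we quote. In Section 3, we construct a projective geometry on the vertices of a total uniform graph. In Section 4, we identify the bipartite and the non-bipartite families. Section 5 treats open uniform graphs and zero forcing. Section 6 contains the main theorem (Theorem \ref{main}) and the recognition algorithm, and Section 7 lists some open questions.

\section{Preliminaries}

We begin with the graph-theoretical terminology and then recall some projective geometry.

A \emph{graph} is finite, undirected and simple. A \emph{looped graph} may in addition have a loop at some of its vertices; thus every graph is a looped graph. The vertex set is denoted by $V$ and the set of neighbors of $v$ by $N(v)$, where $v\in N(v)$ exactly when $v$ has a loop. \emph{We always assume that $N(v)\neq\emptyset$ for every vertex $v$.} For $X\subseteq V$, let $N(X)=\bigcup_{v\in X}N(v)$ and $N[X]=N(X)\cup X$. The set $X$ is \emph{dominating} if $N[X]=V$ and \emph{total dominating} if $N(X)=V$. A looped graph with at least one loop is non-bipartite.

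We use the same letter for a sequence of vertices and for its set of terms. A sequence $(v_1,\dots,v_t)$ is \emph{legal} if $N(v_i)\not\subseteq N(\{v_1,\dots,v_{i-1}\})$ for all $i$. A \emph{total dominating sequence} is a legal sequence that is total dominating, and total uniformity of looped graphs is defined as for graphs. Every legal sequence extends to a total dominating sequence. By choosing vertices greedily, we see that every set $X$ contains a legal sequence $S$ with $N(S)=N(X)$, and that $S$ may start with any given vertex of $X$.

Distinct vertices $u$ and $v$ are \emph{twins} if $N(u)=N(v)$. A vertex together with its twins forms a \emph{twin class}. A \emph{blow-up} of a looped graph $H$ replaces each vertex by one or more copies, a copy of $u$ being a neighbor of a copy of $v$ exactly when $u\in N(v)$. So a loopless vertex becomes an independent set, and a vertex with a loop becomes a clique with a loop at each vertex. Every looped graph is a blow-up of its \emph{twin-free reduction}, which is obtained by keeping one vertex of each twin class. A blow-up of $H$ is connected if and only if $H$ is. The \emph{double cover} $H\times K_2$ is the bipartite graph on $V(H)\times\{0,1\}$ in which $(u,0)$ is adjacent to $(v,1)$ when $u\in N(v)$. The following observations appear for graphs in \cite{GJKM,BGD}.

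\begin{lemma}\label{reductions}
Let $H$ be a looped graph.
\begin{enumerate}
\item[(i)] $H$ is total uniform if and only if all of its components are. In this case, the values of $k$ of the components add up to that of $H$.
\item[(ii)] A blow-up of $H$ is total $k$-uniform if and only if $H$ is.
\item[(iii)] $H\times K_2$ is total uniform if and only if $H$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
The total dominating sequences of $H$ are the interleavings of one such sequence from each component. Those of a blow-up are obtained from those of $H$ by choosing a copy of each term. Those of $H\times K_2$ are the interleavings of two total dominating sequences of $H$, one on each side.
\end{proof}

A \emph{projective space} $\Pi$ is a finite nonempty set of points with a family of subsets, called lines, satisfying three axioms. Two distinct points $a,b$ lie on exactly one line $ab$. Every line has at least three points. If $a,b,c,d$ are distinct points and $ab$ meets $cd$, then $ac$ meets $bd$. A \emph{subspace} is a set of points, possibly empty, that contains the line through any two of its points, and a \emph{hyperplane} is a maximal proper subspace. The \emph{span} of a set is the smallest subspace containing it. The one- and two-dimensional subspaces of $\F_q^r$ are the points and lines of the projective space $\PG(r-1,q)$. The next theorem collects classical facts; its last assertion combines the theorems of Veblen--Young and Wedderburn.

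\begin{theorem}[see \cite{BR,Dembowski}]\label{projective}
The subspaces of a projective space $\Pi$ are the flats of a matroid on its points. Let $r$ be the rank of this matroid, which is called the rank of $\Pi$.
\begin{enumerate}
\item[(i)] Every proper subspace is an intersection of hyperplanes. A hyperplane not containing a subspace $U$ meets $U$ in a subspace of rank one less.
\item[(ii)] There are as many hyperplanes as points. If $r\ge3$, then for some integer $q\ge2$ there are $(q^r-1)/(q-1)$ points, and each hyperplane has $(q^{r-1}-1)/(q-1)$ points.
\item[(iii)] $\Pi$ is a point if $r=1$, a line if $r=2$, and a projective plane if $r=3$. If $r\ge4$, then $\Pi\cong\PG(r-1,q)$ for a prime power $q$.
\end{enumerate}
\end{theorem}

A \emph{polarity} of $\Pi$ is a bijection $\pi$ from the points to the hyperplanes such that $x\in\pi(y)$ if and only if $y\in\pi(x)$. It is \emph{null} if $x\in\pi(x)$ for every point $x$. We need one case of the theorem of Birkhoff and von Neumann.

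\begin{theorem}[\cite{BvN}; see also \cite{Dembowski}]\label{null}
For $r\ge3$, the null polarities of $\PG(r-1,q)$ are the maps $\langle x\rangle\mapsto\{\langle y\rangle:\beta(x,y)=0\}$, where $\beta$ is a nondegenerate alternating bilinear form on $\F_q^r$. Such a form exists exactly when $r$ is even, and it is then unique up to a change of basis.
\end{theorem}

\section{Structure of Total Uniform Graphs}

In this section, $G$ is a total $k$-uniform looped graph. For $X\subseteq V$, define
\[
X^\perp=V\setminus N(X),\qquad \cl(X)=X^{\perp\perp}=\{v\in V: N(v)\subseteq N(X)\},
\]
and write $v^\perp$ for $\{v\}^\perp$. A set $X$ is a \emph{flat} if $\cl(X)=X$. As adjacency is symmetric, $X\subseteq Y^\perp$ if and only if $Y\subseteq X^\perp$. It follows that every set $X^\perp$ is a flat and that $\cl(X)$ is the smallest flat containing $X$. Note also that $(X\cup Y)^\perp=X^\perp\cap Y^\perp$ and $N(\cl(X))=N(X)$.

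We first show that the lengths of legal sequences define the rank function of a matroid.

\begin{lemma}\label{rank}
For $X\subseteq V$, all legal sequences $S$ with $N(S)=N(X)$ have the same length, which we call the rank $r(X)$ of $X$. Moreover:
\begin{enumerate}
\item[(i)] $r(\emptyset)=0$, $r(V)=k$ and $r(\cl(X))=r(X)$.
\item[(ii)] $r(X\cup\{v\})$ equals $r(X)$ if $v\in\cl(X)$, and $r(X)+1$ otherwise. In particular, a set that properly contains a flat has larger rank than that flat.
\item[(iii)] $r(X\cup Y)+r(X\cap Y)\le r(X)+r(Y)$ for all $X,Y\subseteq V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ and $S'$ be legal sequences with $N(S)=N(S')$. Extend $S$ to a total dominating sequence $(S,T)$. Then $(S',T)$ is also a total dominating sequence, so $|S|=k-|T|=|S'|$. Statement (i) is now immediate. If $N(S)=N(X)$, then $v$ can be appended to $S$ exactly when $v\notin\cl(X)$, which gives (ii).

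For (iii), add the vertices of $Y\setminus X$ one at a time to both $X\cap Y$ and $X$. Since $\cl$ preserves inclusion, (ii) shows that whenever the rank of the larger set increases, so does the rank of the smaller one. Hence $r(X\cup Y)-r(X)\le r(Y)-r(X\cap Y)$.
\end{proof}

The next lemma is the main step of the characterization.

\begin{lemma}\label{modular}
For every $X\subseteq V$, we have $r(X^\perp)=k-r(X)$. Any two flats $E$ and $F$ satisfy
\[
r(E\cup F)+r(E\cap F)=r(E)+r(F).
\]
\end{lemma}
\begin{proof}
Take a legal sequence $(v_1,\dots,v_t)$ with the same neighborhood as $X$, so that $t=r(X)$, and extend it to a total dominating sequence $(v_1,\dots,v_k)$. The flats $F_i=\{v_1,\dots,v_i\}^\perp$ satisfy
\[
V=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_k=\emptyset .
\]
By Lemma \ref{rank}, their ranks decrease strictly from $k$ to $0$. Thus $r(F_i)=k-i$, and the first assertion follows from $X^\perp=F_t$.

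Since $E$ and $F$ are flats, $(E^\perp\cup F^\perp)^\perp=E\cap F$. Also $E^\perp\cap F^\perp=(E\cup F)^\perp$. Hence Lemma \ref{rank}(iii), applied to $E^\perp$ and $F^\perp$, reads
\[
\bigl(k-r(E\cap F)\bigr)+\bigl(k-r(E\cup F)\bigr)\le\bigl(k-r(E)\bigr)+\bigl(k-r(F)\bigr).
\]
This is the reverse of Lemma \ref{rank}(iii) for $E$ and $F$, so equality holds.
\end{proof}

\begin{lemma}\label{points}
If $N(u)\subseteq N(v)$, then $N(u)=N(v)$. Equivalently, $\cl(\{v\})$ is the twin class of $v$.
\end{lemma}
\begin{proof}
Otherwise $(v)$ and $(u,v)$ are legal sequences with the same neighborhood, contrary to Lemma \ref{rank}.
\end{proof}

For the rest of this section, we assume that $G$ is twin-free. By Lemma \ref{points}, no neighborhood then contains another. So for distinct vertices $u$ and $v$, the flat $\ell(u,v)=\cl(\{u,v\})$ has rank $2$. By Lemma \ref{rank}(ii), it is the only flat of rank $2$ containing $u$ and $v$. We write $u\approx v$ if $N(u)\cap N(v)\neq\emptyset$.

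\begin{lemma}\label{thick}
Distinct vertices $u$ and $v$ satisfy $u\approx v$ if and only if $|\ell(u,v)|\ge3$. Furthermore, $\approx$ is an equivalence relation.
\end{lemma}
\begin{proof}
Let $w\in N(u)\cap N(v)$. By Lemma \ref{modular}, the set $\ell(u,v)\cap w^\perp$ has rank at least $2+(k-1)-k=1$. It therefore contains a vertex, which is neither $u$ nor $v$. Conversely, let $x$ be a third vertex of $\ell(u,v)$. Then $v\in\ell(u,x)$, that is, $N(v)\subseteq N(u)\cup N(x)$. As $N(v)\not\subseteq N(x)$, the sets $N(u)$ and $N(v)$ intersect.

The relation $\approx$ is reflexive and symmetric. For transitivity, let $a\in N(u)\cap N(v)$ and $b\in N(v)\cap N(w)$. We may assume that $a\in w^\perp$ and $b\in u^\perp$, since otherwise $u\approx w$ already. Then $a$ and $b$ are distinct and have the common neighbor $v$, so $\ell(a,b)$ has a third vertex $c$. If the flat $w^\perp$ contained $c$, it would contain $\ell(a,c)$ and hence $b$, which is false. Thus $c\in N(w)$. In the same way $c\in N(u)$, and so $u\approx w$.
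\end{proof}

We can now describe the geometry carried by each equivalence class.

\begin{theorem}\label{geometry}
Let $G$ be a twin-free total uniform looped graph and let $A$ be a class of $\approx$. The sets $\ell(u,v)$, for distinct $u,v\in A$, are the lines of a projective space on $A$. The map $w\mapsto A\setminus N(w)$ is a bijection from $N(A)$ to the set of hyperplanes of this space.
\end{theorem}
\begin{proof}
By Lemma \ref{thick}, each such set $\ell(u,v)$ has at least three vertices, and any two of its vertices are equivalent. It is therefore contained in $A$, and the first two axioms hold. Let $a,b,c,d\in A$ be distinct. The set $\ell(a,b)\cup\ell(c,d)$ has the same neighborhood as $\{a,b,c,d\}$, and so does $\ell(a,c)\cup\ell(b,d)$. Lemma \ref{modular} gives
\[
r\bigl(\ell(a,b)\cap\ell(c,d)\bigr)=4-r(\{a,b,c,d\})=r\bigl(\ell(a,c)\cap\ell(b,d)\bigr).
\]
Only the empty set has rank $0$, so the third axiom holds as well.

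We next show that every subspace $U$ is a flat. Let $F$ be a maximal flat contained in $U$, and suppose that there is a vertex $v\in U\setminus F$. Consider any $x\in\cl(F\cup\{v\})$ with $x\neq v$. The set $F\cup\ell(v,x)$ has rank $r(F)+1$, so by Lemma \ref{modular} there is a vertex $u\in F\cap\ell(v,x)$. Then $x\in\ell(u,v)\subseteq U$. Hence $\cl(F\cup\{v\})\subseteq U$, contradicting the choice of $F$.

Let $w\in N(A)$. All neighbors of $w$ are equivalent, so $N(w)\subseteq A$. The set $A\setminus N(w)=A\cap w^\perp$ is a proper subspace. By Lemma \ref{points}, the sets obtained from different vertices $w$ are incomparable under inclusion. Finally, let $U$ be any proper subspace and let $v\in A\setminus U$. As $U$ is a flat, $v$ has a neighbor $w\notin N(U)$, and then $U\subseteq A\setminus N(w)$. Therefore the sets $A\setminus N(w)$ with $w\in N(A)$ are exactly the maximal proper subspaces.
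\end{proof}

Two vertices are equivalent under $\approx$ exactly when they are joined by a walk of even length. This identifies the classes.

\begin{corollary}\label{classes}
Let $G$ be a connected twin-free total uniform looped graph. If $G$ is bipartite, then the classes of $\approx$ are its two partite sets. Otherwise, $V$ is the only class.
\end{corollary}

\section{Total Uniform Graph Families}

By Lemma \ref{reductions}, it is enough to list the connected twin-free total uniform looped graphs. We treat the two cases of Corollary \ref{classes} in turn.

\subsection{Bipartite Total Uniform Graphs}

\begin{definition}
For a projective space $\Pi$, let $B(\Pi)$ be the bipartite graph whose partite sets are the points and the hyperplanes of $\Pi$, where a point $x$ is adjacent to a hyperplane $h$ when $x\notin h$. The class of all graphs $B(\Pi)$ is denoted by $\mathcal B$.
\end{definition}

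If $\Pi$ has rank $1$, then its only hyperplane is empty and $B(\Pi)=K_2$. If $\Pi$ is a line with $n\ge 3$ points, then $B(\Pi)$ is the \emph{crown graph}, that is, $K_{n,n}$ minus a perfect matching.

\begin{proposition}\label{easyB}
Let $\Pi$ have rank $r$. Then $B(\Pi)$ is connected, twin-free and total $2r$-uniform. Moreover, any two points have a common neighbor, and every total dominating sequence contains exactly $r$ points.
\end{proposition}
\begin{proof}
We use Theorem \ref{projective}(i). For a set $S$ of points, the hyperplanes outside $N(S)$ are those containing $S$. Hence a point $x$ satisfies $N(x)\subseteq N(S)$ exactly when it lies in the span of $S$. The points of a total dominating sequence therefore form a basis, and there are $r$ of them. For a set $T$ of hyperplanes, the points outside $N(T)$ form the intersection of $T$. Each hyperplane of a legal sequence lowers the rank of this intersection by one, so a total dominating sequence also contains $r$ hyperplanes.

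Distinct points are separated by a hyperplane, so $B(\Pi)$ is twin-free. Given distinct points $x$ and $y$, take a third point $z$ of the line $xy$ and a hyperplane containing $z$ but not $x$. It misses $y$ as well, so it is a common neighbor of $x$ and $y$. As every hyperplane has a neighbor, $B(\Pi)$ is connected.
\end{proof}

\begin{theorem}\label{bipartite}
A connected twin-free bipartite graph is total uniform if and only if it belongs to $\mathcal B$. In this case, either partite set can be taken as the set of points.
\end{theorem}
\begin{proof}
Sufficiency is Proposition \ref{easyB}. For necessity, let $A$ be either partite set, so that $N(A)$ is the other one. By Corollary \ref{classes} and Theorem \ref{geometry}, $A$ is the point set of a projective space $\Pi$, and $w\mapsto A\setminus N(w)$ identifies $N(A)$ with its hyperplanes. Under this identification, the graph is $B(\Pi)$.
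\end{proof}

\subsection{Non-Bipartite Total Uniform Graphs}

\begin{definition}
For a polarity $\pi$ of a projective space $\Pi$, let $P(\Pi,\pi)$ be the looped graph on the points of $\Pi$ in which $x\in N(y)$ when $x\notin\pi(y)$. The class of all these looped graphs is denoted by $\mathcal P$. If $d\ge2$ and $\pi$ is a null polarity of $\Pi=\PG(2d-1,q)$, then $P(\Pi,\pi)$ is the \emph{symplectic graph} $\Sp(2d,q)$.
\end{definition}

Thus the vertices of $\Sp(2d,q)$ are the one-dimensional subspaces of $\F_q^{2d}$, and $\langle x\rangle$ is adjacent to $\langle y\rangle$ when $\sum_{i=1}^d(x_iy_{d+i}-x_{d+i}y_i)\neq0$ (see \cite{TangWan}).

\begin{proposition}\label{easyP}
If $\Pi$ has rank $r$, then $P(\Pi,\pi)$ is connected, twin-free, non-bipartite and total $r$-uniform.
\end{proposition}
\begin{proof}
The bijection $\pi$ carries the neighborhood of a point in $P(\Pi,\pi)$ to its neighborhood in $B(\Pi)$. By Proposition \ref{easyB}, $P(\Pi,\pi)$ is twin-free and total $r$-uniform, and any two of its vertices have a common neighbor. The last property makes it connected and non-bipartite.
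\end{proof}

\begin{theorem}\label{nonbipartite}
A connected twin-free non-bipartite looped graph is total uniform if and only if it belongs to $\mathcal P$. The loopless members of $\mathcal P$ are the complete graphs $K_n$ with $n\ge3$ and the symplectic graphs.
\end{theorem}
\begin{proof}
Sufficiency is Proposition \ref{easyP}. For necessity, Corollary \ref{classes} and Theorem \ref{geometry} show that $V$ is the point set of a projective space $\Pi$ and that $\pi(w)=w^\perp$ is a bijection from $V$ to the hyperplanes. Since adjacency is symmetric, $\pi$ is a polarity, and the looped graph is $P(\Pi,\pi)$.

Now $P(\Pi,\pi)$ is loopless exactly when $\pi$ is null. Let $\pi$ be null and let $r$ be the rank of $\Pi$. We have $r\neq1$, since in rank $1$ the only hyperplane is empty. If $r=2$, the hyperplanes are the single points and the only null polarity is $\pi(x)=\{x\}$. This gives $K_n$ for each $n\ge3$.

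Suppose that $r=3$. Take points $x$ and $y$ with $x\notin\pi(y)$, and let $z$ be a common point of the lines $\pi(x)$ and $\pi(y)$. Then $z\neq x$, and both $\pi(x)$ and $\pi(z)$ contain $x$ and $z$. Hence $\pi(x)=\pi(z)$, which is impossible. For $r\ge4$, Theorems \ref{projective}(iii) and \ref{null} show that $r$ is even and that we obtain exactly the graphs $\Sp(r,q)$.
\end{proof}

\section{Open Uniform Graphs and Zero Forcing}

We now apply these results to two related classes of graphs. Following Erey \cite{Erey}, a graph is \emph{open $k$-uniform} if every legal sequence that is dominating has length $k$.

\begin{theorem}\label{open}
A graph is open $k$-uniform if and only if it is total $k$-uniform and every vertex has a twin.
\end{theorem}
\begin{proof}
Total dominating sequences are dominating, so in both directions we may assume that the graph is total $k$-uniform. A legal sequence $S$ is dominating exactly when $S^\perp\subseteq S$. The set $S^\perp$ is a union of twin classes, whereas $S$ contains no pair of twins. So if every vertex has a twin, then $S^\perp\subseteq S$ forces $S^\perp=\emptyset$, and hence $|S|=k$.

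Now suppose that $v$ has no twin. As $v\in v^\perp$, there is a legal sequence $S$ that starts with $v$ and satisfies $N(S)=N(v^\perp)$. By Lemma \ref{modular}, it has length $k-1$. By Lemma \ref{points}, $S^\perp=\cl(\{v\})=\{v\}\subseteq S$. Thus the graph is not open $k$-uniform.
\end{proof}

A sequence $(v_1,\dots,v_t)$ in a graph $G$ is a \emph{Z-sequence} if $N(v_i)\not\subseteq N[\{v_1,\dots,v_{i-1}\}]$ for all $i$. Let $\grz(G)$ be the maximum length of a Z-sequence. The \emph{zero forcing number} $Z(G)$ is the least size of a set of blue vertices that turns all vertices blue under the following rule: if a blue vertex has exactly one non-blue neighbor, then that neighbor becomes blue.

\begin{theorem}[\cite{BBG}]\label{zf}
Every graph $G$ without isolated vertices satisfies $Z(G)+\grz(G)=|V(G)|$.
\end{theorem}

A Z-sequence that is not dominating can be extended by any neighbor of an undominated vertex. Hence $\gamma(G)\le\grz(G)$, that is, $Z(G)+\gamma(G)\le|V(G)|$. Both sides are additive over components, so we describe the case of equality for connected graphs. Let $G^\circ$ be obtained from $G$ by adding a loop at every vertex that has no twin.

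\begin{theorem}\label{Zuniform}
For a connected graph $G$ with at least two vertices, the following are equivalent.
\begin{enumerate}
\item[(a)] $Z(G)+\gamma(G)=|V(G)|$.
\item[(b)] $G^\circ$ is total uniform.
\item[(c)] $G$ is obtained by deleting the loops from a blow-up of a member of $\mathcal B\cup\mathcal P$ in which every loopless vertex is replaced by at least two copies.
\end{enumerate}
\end{theorem}
\begin{proof}
(b)$\Rightarrow$(c). Every loopless vertex of $G^\circ$ has a twin in $G^\circ$. So (c) follows from Lemma \ref{reductions} and Theorems \ref{bipartite} and \ref{nonbipartite}.

(c)$\Rightarrow$(a). Let $G^*$ be the blow-up, with its loops. It is total $k$-uniform for some $k$. Every Z-sequence of $G$ is legal in $G^*$, so $\grz(G)\le k$. Let $D$ be a dominating set of $G$. The vertices with no neighbor in $D$ in $G^*$ form a union of loopless twin classes of $G^*$, all contained in $D$. In each of these classes, replace one vertex of $D$ by one of its neighbors. A twin of each removed vertex remains, so the new set is total dominating in $G^*$. Hence $|D|\ge k$. Thus $\gamma(G)=\grz(G)$, and Theorem \ref{zf} gives (a).

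(a)$\Rightarrow$(b). Let $k=\gamma(G)=\grz(G)$, so that every dominating Z-sequence has length $k$. Unless stated otherwise, neighborhoods are taken in $G$. We first note that
\begin{equation}\label{star}
\text{if $S$ is a Z-sequence and $R$ is a set with $N[S]\subseteq N[R]$, then $|R|\ge|S|$.}
\end{equation}
Indeed, if $(S,T)$ is a dominating Z-sequence, then $R\cup T$ is dominating, and so $|R|+|T|\ge k=|S|+|T|$.

\begin{claim}\label{antichain}
If $k\ge3$, then there are no vertices $u$ and $v$ with $N(u)\subsetneq N(v)$.
\end{claim}

\noindent\emph{Proof of Claim \ref{antichain}.}
Suppose that such vertices exist. They are nonadjacent, and $(u,v)$ is a Z-sequence. Let $Q=N[\{u,v\}]=N[v]\cup\{u\}$. As $k\ge3$ and $G$ is connected, some $x\in Q$ has a neighbor outside $Q$. Every such $x$ lies in $N(v)$, and $(u,v,x)$ is a Z-sequence. Moreover $x\notin N(u)$, since otherwise $N[\{u,v,x\}]=N[\{v,x\}]$, contrary to \eqref{star}. Fix one such $x$.

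Let $w\in N(u)$. By the previous paragraph, $N[w]\subseteq Q$. Since $v\in N(w)\setminus N[u]$, the sequence $(u,w)$ is a Z-sequence. On the other hand, $N[\{u,w,v\}]=N[\{u,v\}]$, so by \eqref{star} the sequence $(u,w,v)$ is not a Z-sequence. Therefore
\[
N(v)\subseteq N(u)\cup N[w]\qquad\text{for every } w\in N(u).
\]
In particular, $x$ is adjacent to every vertex of $N(u)$. Any one vertex $w\in N(u)$ dominates $u$, $v$ and $N(v)\setminus N(u)$. Hence $N[\{u,v,x\}]\subseteq N[\{w,x\}]$, contrary to \eqref{star}.\hfill$\Diamond$

\medskip
We say that a Z-sequence $S$ \emph{strands} a vertex $v$ if $v$ has no twin, $v\notin N[S]$, and $N(v)\subseteq N[S]$. Such a sequence is nonempty.

\begin{claim}\label{avoid}
If $S$ strands $v$, then $S$ extends to a Z-sequence $D$ of length $k-1$ with $N[D]=V\setminus\{v\}$.
\end{claim}

\noindent\emph{Proof of Claim \ref{avoid}.}
Let $D$ be a longest Z-sequence extending $S$ with $v\notin N[D]$. Suppose that some $u\neq v$ also lies outside $N[D]$. Then $u$ is not adjacent to $v$. Every neighbor of $u$ can be appended to $D$, and so must be adjacent to $v$. As $v$ has no twin, $N(u)\subsetneq N(v)$. Appending to $D$ a vertex of $N(v)\setminus N(u)$ and then a vertex of $N(u)$ gives a Z-sequence of length at least $3$. Thus $k\ge3$, which contradicts Claim \ref{antichain}. Hence $N[D]=V\setminus\{v\}$. Appending a neighbor of $v$ makes $D$ dominating, so $|D|=k-1$.\hfill$\Diamond$

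\begin{claim}\label{repair}
If $S$ strands $v$, then there is a Z-sequence $R$ with $|R|=|S|+1$ and $N[R]=N[S]\cup\{v\}$.
\end{claim}

\noindent\emph{Proof of Claim \ref{repair}.}
Let $t=|S|$ and $Q=N[S]\cup\{v\}$. If $S=(s)$, then $N(v)\subsetneq N(s)$ and we take $R=(v,s)$. So let $t\ge2$; then $k\ge3$ by Claim \ref{avoid}. Call a Z-sequence $R$ \emph{admissible} if it starts with $v$ and satisfies
\[
N[R]\subseteq Q,\qquad Q\setminus N[R]\subseteq S,\qquad |R|+|Q\setminus N[R]|\le t+1 .
\]
To obtain one, start with $v$ and go through $S$, appending each term that can be appended. All neighbors of a skipped term are dominated, so only skipped terms can remain undominated in $Q$. The resulting sequence is therefore admissible.

Let $R$ be a longest admissible sequence and let $X=Q\setminus N[R]$. Suppose that there is a vertex $x\in X$. Then $x\in S$ and $x\notin N[v]$. As $v$ has no twin, Claim \ref{antichain} gives a neighbor $w$ of $x$ outside $N[v]$. If $N(w)\subseteq N[S]$, then $N[w]\subseteq Q$ and $(R,w)$ is a longer admissible sequence. Hence $(S,w)$ is a Z-sequence, and it strands $v$. By Claim \ref{avoid}, it extends to a sequence $(S,w,T)$ dominating $V\setminus\{v\}$, where $|T|=k-t-2$. Then
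\[
R\cup(X\setminus\{x\})\cup\{w\}\cup T
\]
is a dominating set with at most $t+1+(k-t-2)=k-1$ vertices, a contradiction.

Thus $N[R]=Q$ and $|R|\le t+1$. By Claim \ref{avoid}, some $k-1-t$ vertices dominate $V\setminus Q$. Together with $R$ they dominate $G$, so $|R|\ge t+1$.\hfill$\Diamond$

\medskip
Now let $(v_1,\dots,v_m)$ be a total dominating sequence of $G^\circ$, and put $W_i=\{v_1,\dots,v_i\}$. The sequence is dominating in $G$, so $m\ge k$. For each $i$, choose a vertex $u_i\in N_{G^\circ}(v_i)\setminus N_{G^\circ}(W_{i-1})$. If $u_i\in W_{i-1}$, then $u_i$ is loopless, and we replace it by a twin. That twin is not in $W_{i-1}$, because a legal sequence contains no pair of twins. We may therefore assume that $u_i\in N[v_i]\setminus N[W_{i-1}]$, with $u_i=v_i$ only if $v_i$ has no twin.

We construct Z-sequences $S_i$ with $|S_i|=i$ and $N[S_i]=N[W_i]$, starting from the empty sequence $S_0$. If $N(v_i)\not\subseteq N[S_{i-1}]$, we append $v_i$ to $S_{i-1}$. Otherwise $u_i=v_i$, so $S_{i-1}$ strands $v_i$ and Claim \ref{repair} provides $S_i$. Hence $m=|S_m|\le k$, and $G^\circ$ is total $k$-uniform.
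\end{proof}

\section{Main Theorem and Recognition Algorithm}

We now state the solution of the problem of \cite{BHR} and then turn to recognition. By Lemma \ref{reductions}(i), it suffices to state it for connected graphs.

\begin{theorem}\label{main}
A connected graph is total $k$-uniform if and only if it is a blow-up of one of the following graphs, where $q$ denotes a prime power:
\begin{enumerate}
\item[(i)] the complete graph $K_n$ with $n\ge2$, and $k=2$;
\item[(ii)] the crown graph on $2n$ vertices with $n\ge3$, and $k=4$;
\item[(iii)] $B(\Pi)$ for a finite projective plane $\Pi$, and $k=6$;
\item[(iv)] $B(\PG(d-1,q))$ with $d\ge4$, and $k=2d$;
\item[(v)] the symplectic graph $\Sp(2d,q)$ with $d\ge2$, and $k=2d$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{reductions}(ii), we may assume that the graph is twin-free. In the bipartite case, Theorems \ref{bipartite} and \ref{projective}(iii) give $K_2$ and the graphs in (ii)--(iv). In the non-bipartite case, Theorem \ref{nonbipartite} gives the remaining graphs in (i) and the graphs in (v). The values of $k$ come from Propositions \ref{easyB} and \ref{easyP}.
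\end{proof}

The next corollary answers the first two questions of \cite{BGD} and lists all counterexamples to the conjecture of \cite{GJKM} for $k=6$.

\begin{corollary}\label{consequences}
\leavevmode
\begin{enumerate}
\item[(i)] The connected twin-free total $4$-uniform graphs are the crown graphs on at least six vertices and the graphs $\Sp(4,q)$.
\item[(ii)] The connected twin-free non-bipartite total $6$-uniform graphs are the graphs $\Sp(6,q)$. The smallest of them has $63$ vertices.
\item[(iii)] For every $d\ge1$, there are connected total $2d$-uniform graphs, both bipartite and non-bipartite. Their minimum orders are $2^{d+1}-2$ and $4^d-1$, respectively.
\end{enumerate}
\end{corollary}
\begin{proof}
All parts follow from Theorem \ref{main}, since a projective space of rank $r$ has at least $2^r-1$ points, with equality for $\PG(r-1,2)$.
\end{proof}

In particular, the example $L(K_6)$ of \cite{BGD} is $\Sp(4,2)$.

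For the algorithm, we work in the usual RAM model, with graphs given by adjacency lists. The graphs in $\mathcal B$ are dense, so for linear time it is enough to recognize a projective space in time proportional to the size of its incidence matrix.

\begin{lemma}\label{test}
Given the incidence matrix of $s$ points and $s$ distinct sets of points, called blocks, one can decide in time $O(s^2)$ whether the blocks are the hyperplanes of a projective space on these points.
\end{lemma}
\begin{proof}
We reject unless all blocks have the same size $t$. If $t=0$, we accept exactly when $s=1$. If $t=1$, we accept exactly when $s\ge3$. Let $t\ge2$. By Theorem \ref{projective}(ii), we may reject unless $q=(s-1)/t$ is an integer with $q\ge2$ and $s=(q^r-1)/(q-1)$ for some $r\ge3$. The space, if it exists, has rank $r$.

If $r=3$, the blocks contain $s\binom{q+1}{2}=\binom s2$ pairs of points in total. They are the lines of a projective plane exactly when no pair occurs twice, which we check by listing the pairs.

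Let $r\ge4$. Then $q^3\le s$ and $r^2q\le 2^rq\le4q^{r-1}\le4s$. We describe a computation that recovers coordinates if the input is $\PG(r-1,q)$, and then verify its output. If any search below fails, we reject.

\emph{Step 1: a frame.} For $i=1,\dots,r$, find a point $p_i$ lying on $h_1,\dots,h_{i-1}$, and then a block $h_i$ containing $p_1,\dots,p_{i-1}$ but not $p_i$. In $\PG(r-1,q)$, the point exists because $i-1<r$. The block exists because no point in the span of $p_1,\dots,p_{i-1}$ lies on all of $h_1,\dots,h_{i-1}$. Find also a point $e$ on none of $h_1,\dots,h_r$. This takes time $O(r^2s)$. There is a coordinate system in which $p_i$ is the $i$th unit vector, $h_i$ has equation $x_i=0$, and $e=(1,\dots,1)$. We fix this system and compute it.

\emph{Step 2: coordinates.} For $i<j$, the blocks other than $h_i$ that contain every $p_l$ with $l\notin\{i,j\}$ are the $q$ hyperplanes
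\[
h_{ij}(a)=\{x: x_j=ax_i\},\qquad a\in\F_q .
\]
We find these families by listing, for each block, the points $p_l$ that it misses. A point outside $h_i$ lies on exactly one member of the family. We know that $h_{ij}(0)=h_j$ and that $h_{ij}(1)$ is the member through $e$.

Use the block $h_{12}(a)$ as the name of the field element $a$. The other families are then labeled in two rounds. For $j\ge3$, the block $h_{1j}(a)$ is the member through any point of $(h_{12}(a)\cap h_{2j}(1))\setminus h_1$. For $2\le i<j$, the block $h_{ij}(a)$ is the member through any point of $(h_{1i}(1)\cap h_{1j}(a))\setminus h_1$. Now let $x$ be a point and let $i$ be least with $x\notin h_i$. We set $x_l=0$ for $l<i$ and $x_i=1$, and for $j>i$ we read $x_j$ from the condition $x\in h_{ij}(x_j)$. This step takes time $O(r^2qs)$.

\emph{Step 3: the field.} The product $ab$ is the third coordinate of any point of $(h_{12}(a)\cap h_{23}(b))\setminus h_1$. The block through $p_1$, all $p_l$ with $l\ge5$, and the points $(0,1,0,1,0,\dots,0)$ and $(0,0,1,1,0,\dots,0)$ has equation $x_4=x_2+x_3$. Its points with $x_1=1$ give the addition table. This takes time $O((q^2+r)s)$.

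\emph{Step 4: verification.} Check in time $O(q^3)$ that the two tables define a field $F$ with the designated elements $0$ and $1$. Check that the coordinate vectors of the points are distinct. They are then all the \emph{normalized} vectors of $F^r$, that is, those whose first nonzero entry is $1$.

Every normalized vector other than a unit vector has a normalized parent, obtained by setting its last nonzero entry to zero. We compute the parents once and order the vectors by their number of nonzero entries. A linear form can then be evaluated at all points in time $O(s)$, with one multiplication and one addition per point. We thus obtain the incidence vectors of all $s$ hyperplanes over $F$ in time $O(s^2)$. By radix sort, we check within the same bound that they are the incidence vectors of the blocks, and we accept if so.

If the input is $\PG(r-1,q)$, then all searches and checks succeed. Conversely, acceptance exhibits an isomorphism with $\PG(r-1,q)$. Each step takes time $O(s^2)$.
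\end{proof}

Like the recognition algorithm for triangle-free equimatchable graphs in \cite{BGO}, Algorithm \ref{alg} begins by contracting twins.

\begin{algorithm}[H]
\caption{Recognition of total uniform graphs}\label{alg}
\begin{algorithmic}[1]
\Require A connected looped graph $G$.
\State Compute the twin-free reduction $H$ of $G$.\label{s:twin}
\If{$H$ is not bipartite}
\State Replace $H$ by $H\times K_2$.
\EndIf
\State Let $A$ and $A'$ be the partite sets of $H$.\label{s:parts}
\If{$|A|\neq|A'|$ or $|E(H)|<|A|^2/2$}\label{s:dense}
\State \Return \textbf{false}
\EndIf
\State \Return whether the sets $A\setminus N(w)$, $w\in A'$, are the hyperplanes of a projective space on $A$.\label{s:test}
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{linear}
Total uniform graphs, open uniform graphs, and graphs with $Z(G)+\gamma(G)=|V(G)|$ can each be recognized in time $O(|V(G)|+|E(G)|)$.
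\end{corollary}
\begin{proof}
Twin classes are found in linear time by refining the partition $\{V\}$ with each neighborhood in turn. By Lemma \ref{reductions}(i) and Theorems \ref{open} and \ref{Zuniform}, it remains to show that Algorithm \ref{alg} is correct and runs in linear time.

In line \ref{s:parts}, the graph $H$ is connected, twin-free and bipartite. By Lemma \ref{reductions}, it is total uniform if and only if $G$ is. By Theorem \ref{bipartite}, this is equivalent to the condition in line \ref{s:test}.

No graph $B(\Pi)$ is rejected by the test in line \ref{s:dense}. Its partite sets have equal size by Theorem \ref{projective}(ii). Moreover, if $x$ is a point outside a hyperplane $h$, then the $|h|$ lines joining $x$ to the points of $h$ each contain a further point outside $h$. These points are distinct, so $h$ misses more than half of all points.

Lines \ref{s:twin}--\ref{s:dense} take linear time. If line \ref{s:test} is reached, then $|A|^2\le2|E(H)|\le4|E(G)|$. Hence building the incidence matrix and applying Lemma \ref{test} also take linear time.
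\end{proof}

\section{Conclusion and Open Questions}

Bre\v{s}ar, Henning and Rall \cite{BHR} asked for the graphs with $\gamma_t(G)=\grt(G)=k$, and partial answers were given in \cite{GJKM,BGD}. We showed that the legal sequences of such a graph define a modular matroid (Lemmas \ref{rank} and \ref{modular}), and deduced the list for every $k$ (Theorem \ref{main}). The list is explicit except that, for $k=6$, it involves an arbitrary finite projective plane; by \cite{GJKM}, this cannot be avoided. The same structure describes the open uniform graphs (Theorem \ref{open}) and the graphs with $Z(G)+\gamma(G)=|V(G)|$ (Theorem \ref{Zuniform}), and all three classes can be recognized in linear time (Corollary \ref{linear}).

The problem of \cite{BCDH} on the graphs with $Z(G)+\gamma_t(G)=|V(G)|$ remains open. Our families supply many such graphs. Let $G$ be a non-complete graph obtained by deleting the loops from a connected total $k$-uniform looped graph. Then $\grz(G)\le k\le\gamma_t(G)$, so $G$ attains the bound of \cite{BCDH}. The cycle $C_5$ also attains it, with $\gamma_t=3$, but it is not of this form because a projective plane has at least seven points. Is every connected extremal graph with $\gamma_t(G)\ge4$ of this form?

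A second question concerns graphs that are nearly uniform. For a fixed $c\ge1$, can the graphs with $\grt(G)-\gamma_t(G)\le c$ be recognized in polynomial time?

\end{document}
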